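\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\title[Long Gaps and Poisson Pair Correlations]{A Short Proof of Long Gaps in Sequences with Poisson Pair Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an increasing real sequence with average gap $1$ and Poisson pair correlations has infinitely many gaps longer than $3/2+10^{-2}$. This strengthens a theorem of Altman and Chase, who obtained $3/2+10^{-9}$. The proof averages one elementary inequality over translates of three adjacent intervals.
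\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $\lam_1<\lam_2<\dots$ be real numbers, with gaps $g_n:=\lam_{n+1}-\lam_n$. For many sequences arising in number theory, one can count the differences $\lam_j-\lam_i$ of a given size, but cannot tell which of them come from neighboring terms. One would like to know what such counts imply about the gaps.

We say that the sequence has \textit{average gap $1$} if
\begin{equation}\label{avggap}
\lim_{N\to\infty}\frac1N\sum_{n\le N}g_n=1,
\end{equation}
and that it has \textit{Poisson pair correlations} (PPC) if every bounded interval $I\subseteq\R$, of length $|I|$, satisfies
\begin{equation}\label{ppcdefn}
\lim_{N\to\infty}\frac1N\#\big\{(i,j):1\le i\ne j\le N,\ \lam_j-\lam_i\in I\big\}=|I|.
\end{equation}

Both properties hold almost surely for a Poisson process of intensity $1$. After normalization, they also hold for the values of almost every positive definite binary quadratic form, by work of Sarnak \cite{sarnak}, and for explicit forms such as $x^2+\sqrt2y^2$, by work of Eskin, Margulis, and Mozes \cite{emm}.

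A Poisson process has unbounded gaps. Aistleitner, Blomer, and Radziwi\l\l{} \cite{abr} found that \eqref{avggap} and \eqref{ppcdefn} do not force this, and raised the following problem.

\begin{question}
What is the infimum $\nu$ of $\limsup_{n\to\infty}g_n$ over all increasing sequences with average gap $1$ and PPC?
\end{question}

They proved that $3/2\le\nu\le2$. Altman and Chase \cite{ac} then showed that every such sequence has $\limsup_{n\to\infty}g_n>3/2+10^{-9}$; we know of no other proof of this, and of no later improvement. Their argument combines stability estimates for the bound $3/2$, a greedy partition of the runs of short gaps, bounds for the interaction between the parts, and an optimization in three variables. We give a direct proof that needs none of these steps and yields a larger constant.

\begin{theorem}\label{main}
If $\lam_1<\lam_2<\dots$ has average gap $1$ and Poisson pair correlations, then $\lam_{n+1}-\lam_n>\frac32+10^{-2}$ for infinitely many $n$. In particular,
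$$\limsup_{n\to\infty}\,(\lam_{n+1}-\lam_n)\ge1.51>\tfrac32+10^{-9}.$$
\end{theorem}

Thus $1.51\le\nu\le2$. We do not determine the exact value.

\section{Motivation and Proof Sketch of Theorem \ref{main}}\label{motivation}

This section explains where the argument comes from. The proof itself does not depend on it. Throughout the paper, $d_{ij}:=\lam_j-\lam_i$ and $x_+:=\max(x,0)$, and sums over pairs are restricted to $1\le i<j\le N$.

Suppose that every gap is at most $G$. Then we can evaluate the sum of a \textit{linear} function over the non-consecutive pairs at distance at most $G$, because PPC gives the sum over all pairs and the average gap gives the sum over consecutive ones:
\begin{equation}\label{linear}
\frac1N\sum_{\substack{j\ge i+2\\ d_{ij}\le G}}(s-d_{ij})\longrightarrow\int_0^G(s-x)\,dx-(s-1).
\end{equation}
The sum on the left is trivially at most $\sum_{i<j}(s-d_{ij})_+$, so for $s>0$ the limit is at most $s^2/2$. With $s=1/2$ this says that $G\ge3/2$, and we have recovered the argument of \cite{abr} in different words.

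Altman and Chase observed that, in the extremal case $G=3/2$, the distances below $1/2$ must be uniformly distributed and yet come from rare, dense clusters. Their key insight is that distances within a cluster are biased towards $0$, which they prove by cutting a short cluster into four windows and bounding a quadratic expression in the four counts. We exploit the same bias, but express it by an inequality valid for \textit{every} finite set of points, so that clusters never have to be located.

Take three adjacent windows containing $a$, $b$, and $c$ points. When the counts are large, the inequality $(a-b+c)^2\ge0$ bounds the number of pairs in neighboring windows by the number of pairs inside one window or in the two outer windows. When the counts are small, the diagonal terms in the square spoil this. However, \eqref{linear} involves only non-consecutive pairs, and passing to those has the effect of deleting one point from the middle window. That is exactly enough to repair the inequality. Sliding the windows along the line then improves the trivial bound $s^2/2$ by a factor of $12/13$, at $s=13/24$.

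Two of the devices we use are standard. Averaging over translates of a window is the usual way to relate counts to pair correlations; see \cite{vinogradov}. The inequality $u(u-1)\ge0$ for integers $u$ underlies Yamada's condition \cite{yamada} on the pair correlations of a point process; see also \cite{kls}.

\section{Proof of Theorem \ref{main}}\label{proofofmaintheorem}

The theorem follows from one inequality about finite sets of points, which we prove in Section \ref{windowsection}.

\begin{proposition}\label{key}
For any real numbers $\lam_1<\dots<\lam_N$ and any $G\ge\frac78$,
\begin{equation}\label{keyineq}
\sum_{\substack{j\ge i+2\\ d_{ij}\le G}}\big(\tfrac{13}{8}-3d_{ij}\big)\le4\sum_{i<j}\Big[\big(\tfrac14-d_{ij}\big)_++\big(\tfrac38-d_{ij}\big)_+\Big].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $G=1.51$, and suppose that $g_n\le G$ for all but finitely many $n$. For every continuous $f:[0,G]\to\R$, we have
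\begin{equation}\label{ppcf}
\frac1N\sum_{\substack{i<j\\ d_{ij}\le G}}f(d_{ij})\longrightarrow\int_0^Gf(x)\,dx.
\end{equation}
Indeed, \eqref{ppcdefn} gives this for step functions, and these approximate $f$ uniformly.

We divide \eqref{keyineq} by $N$ and let $N\to\infty$. By \eqref{ppcf}, the right side tends to
$$2\big(\tfrac14\big)^2+2\big(\tfrac38\big)^2=\tfrac{13}{32}=0.40625.$$
Since only finitely many gaps exceed $G$, the left side of \eqref{keyineq} equals
$$\sum_{\substack{i<j\\ d_{ij}\le G}}\big(\tfrac{13}{8}-3d_{ij}\big)-\sum_{n<N}\big(\tfrac{13}{8}-3g_n\big)+O(1).$$
By \eqref{ppcf} and \eqref{avggap}, this quantity divided by $N$ tends to
$$\tfrac{13}{8}G-\tfrac32G^2-\big(\tfrac{13}{8}-3\big)=2.45375-3.42015+1.375=0.4086.$$
As $0.4086>0.40625$, we have a contradiction.
\end{proof}

\section{Sliding windows, and a proof of Proposition \ref{key}}\label{windowsection}

Among $n\ge0$ points on a line, let $P(n)=n(n-1)/2$ be the number of pairs and $Q(n)$ the number of non-consecutive pairs. Thus $Q(0)=0$, and $Q(n)=P(n-1)$ for $n\ge1$. We need the following inequality, whose short verification is in the appendix.

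\begin{lemma}\label{threewindows}
All integers $a,b,c\ge0$ satisfy
$$2Q(a+b)+2Q(b+c)-Q(a+b+c)\le2P(a)+4P(b)+2P(c).$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
Let $J$ be an interval of length $\ell$, and let $n(t)$ be the number of $\lam_1,\dots,\lam_N$ lying in $J+t$. Two points at distance $d$ both lie in $J+t$ for a set of $t$ of measure $(\ell-d)_+$. Moreover, the points in $J+t$ have consecutive indices. Hence
\begin{equation}\label{slide}
\int_\R P(n(t))\,dt=\sum_{i<j}(\ell-d_{ij})_+,\qquad
\int_\R Q(n(t))\,dt=\sum_{j\ge i+2}(\ell-d_{ij})_+.
\end{equation}

Apply Lemma \ref{threewindows} with $a,b,c$ the numbers of points in
$$\big[t,\,t+\tfrac14\big),\qquad\big[t+\tfrac14,\,t+\tfrac58\big),\qquad\big[t+\tfrac58,\,t+\tfrac78\big),$$
and integrate over $t\in\R$. These windows have lengths $\frac14,\frac38,\frac14$. The sums $a+b$ and $b+c$ count the points in intervals of length $\frac58$, and $a+b+c$ counts those in an interval of length $\frac78$. So \eqref{slide} gives
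$$\sum_{j\ge i+2}\phi(d_{ij})\le4\sum_{i<j}\Big[\big(\tfrac14-d_{ij}\big)_++\big(\tfrac38-d_{ij}\big)_+\Big],$$
where $\phi(d):=4(\frac58-d)_+-(\frac78-d)_+$.

For $d\le\frac78$ we have $\phi(d)\ge4(\frac58-d)-(\frac78-d)=\frac{13}{8}-3d$, and for $d>\frac78$ we have $\phi(d)=0>\frac{13}{8}-3d$. Thus $\phi(d)\ge\frac{13}{8}-3d$ for all $d$, and $\phi(d)=0$ for $d>G$. This proves \eqref{keyineq}.
\end{proof}

\begin{remark}
The window lengths were chosen as follows. With lengths $\alpha,\beta,\alpha$, where $2\alpha+\beta\le G$, the same argument shows that an eventual upper bound $G$ on the gaps satisfies
$$(2\alpha+3\beta)(G-1)-2\alpha^2-2\beta^2\le\tfrac32G^2-3.$$
At $G=\frac32$, the left side is largest for $\alpha=\frac14$ and $\beta=\frac38$.
\end{remark}

\section{Appendix: Proof of Lemma \ref{threewindows}}\label{appendix}

\begin{proof}
If $b=0$, the claim follows from $0\le Q\le P$. Otherwise put $m=b-1\ge0$. Since $P(x+y)=P(x)+P(y)+xy$, the left side is
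$$2P(a+m)+2P(m+c)-P(a+m+c)=P(a)+3P(m)+P(c)+am+mc-ac,$$
and the right side is $2P(a)+4P(m)+2P(c)+4m$. With $u=a-m+c$, the right side minus the left side is therefore
$$P(a)+P(m)+P(c)-am-mc+ac+4m=\frac{u(u-1)}{2}+3m.$$
This is non-negative because $u$ is an integer.
\end{proof}

\end{document}
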